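\documentclass[reqno,11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Links}{\mathcal{P}}
\newcommand{\Ram}{\mathcal{R}}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}

\title{Topology of the Berkovich Ramification Locus\\ in Higher Dimensions}
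\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We show that every connected component of the Berkovich ramification locus of a finite cover of a separably rationally connected variety contains a critical divisor, and that this fails for some simply connected surfaces. For covers of projective space of dimension at least two, the ramification locus is connected.
\end{abstract}

\section{Introduction}

A branched covering of complex manifolds is a local isomorphism exactly where its Jacobian determinant is nonzero. Over a non-Archimedean field, a morphism of Berkovich spaces may fail to be a local isomorphism even at points where it is \'etale. One would like to know whether this additional ramification is always attached to critical points. The purpose of this article is to study that question in arbitrary dimension.

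Fix a complete, algebraically closed, nontrivially valued non-Archimedean field $k$, with no restriction on its characteristic or residue characteristic. By a \textbf{cover} we mean a finite surjective morphism $f:Y\to X$ of irreducible projective $k$-varieties with $X$ smooth and $Y$ normal. Its \textbf{Berkovich ramification locus} is the compact set
\[
\Ram_f=\{y\in Y^\an : f \text{ is not a local isomorphism at } y\}.
\]
It contains the analytification of the \textbf{critical locus} $\Crit(f)$, where $f$ is not \'etale. If $f$ is inseparable, then $\Ram_f=Y^\an$. If $f$ is separable, then $\Crit(f)$ is the support of the ramification divisor $R_f$, by purity.

For $X=Y=\PP^1$, Faber \cite[Thm.~A]{Faber} proved that the critical points in any component of $\Ram_f$ have total weight at least two, and deduced the optimal bound $\deg(f)-1$ for the number of components. Bojkovi\'c and Poineau \cite{BP} obtained the bound $\deg(f)-1+b_1(Y^\an)$ for all smooth projective curves. Both arguments are counts on trees or graphs. In higher dimension, the closest result we know is due to H\"ubner and Temkin \cite{HT}: the wild locus of an \'etale morphism of smooth adic spaces, if nonempty, contains a divisorial point. We are not aware of earlier work relating the components of $\Ram_f$ to critical points beyond dimension one.

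Recall that a smooth projective variety $X$ is \textbf{separably rationally connected} if the pullback of $T_X$ along some morphism $\PP^1\to X$ is ample. Examples include all smooth projective rational varieties and, in characteristic zero, all smooth Fano varieties. Our main result extends Faber's theorem to all covers of these varieties.

\begin{thmA}[Connected Components]
Let $f:Y\to X$ be a separable cover of a separably rationally connected variety. Let $C$ be a connected component of $\Ram_f$, and let $R_C$ be the part of the divisor $R_f$ that is supported in $C$. Then $R_C\neq0$, and $f_*R_C\cdot\Gamma$ is even for every curve $\Gamma\subset X$.

In particular, $\Ram_f$ has no more connected components than $\Crit(f)$. It has at most $\frac12 f_*R_f\cdot\Gamma$ of them, for any curve $\Gamma$ having positive intersection number with each irreducible component of $f_*R_f$.
\end{thmA}

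For $X=Y=\Gamma=\PP^1$, this is Faber's statement. The last bound is attained in every dimension by the maps $\varphi\times\mathrm{id}$ on $\PP^1\times\PP^{n-1}$, where $\varphi$ is one of his rational functions with $\deg(\varphi)-1$ components. For projective space itself, the situation changes as soon as the dimension exceeds one.

\begin{thmB}[Projective Space]
Let $n\geq2$, and let $f:Y\to\PP^n$ be a cover of degree at least two, for instance an endomorphism of $\PP^n$. Then $\Ram_f$ is connected.
\end{thmB}

Separably rationally connected varieties have no nontrivial finite \'etale covers, and one might expect Theorem~A to require nothing more. One might also hope to keep the bound $\deg(f)-1$ when both varieties are rational. Both expectations fail for surfaces.

\begin{thmC}[Counterexamples]\leavevmode
\begin{enumerate}
\item There is a cover $f:Y\to X$ of smooth simply connected surfaces over $k$ such that some connected component of $\Ram_f$ contains no critical point.
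\item Suppose that the residue characteristic is not $2$. For every $N$, there is a cover $f$ of degree $3$ between smooth rational surfaces such that $\Ram_f$ has at least $N$ connected components.
\end{enumerate}
\end{thmC}

We do not characterize all targets for which the first conclusion of Theorem~A holds.

The paper is organized as follows. Section~\ref{Sec: Conventions} fixes notation. In Section~\ref{Sec: Surgery}, we show that an open and closed part of the ramification locus of a cover of curves is the whole ramification locus of another cover. Sections~\ref{Sec: Detection}--\ref{Sec: SRC} contain the three main steps toward Theorem~A. Ramification without critical points is visible on some curve $\Gamma\to X$ after an extension of scalars; it remains visible when the map is deformed with $\Gamma$ fixed; and if $X$ is separably rationally connected, the map can be deformed to a constant. We prove Theorems~A and~B in Section~\ref{Sec: Components} and Theorem~C in Section~\ref{Sec: Examples}.

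\section{Notation and Conventions}
\label{Sec: Conventions}

\subsection{Non-Archimedean Fields}

An \textbf{extension} of $k$ is a complete valued field $L$ containing $k$ isometrically. Its residue field is $\tilde L$, and $p\geq0$ is the characteristic of $\tilde k$. Schemes over fields are separated and of finite type. For $x\in V^\an$, we write $\kappa(x)$ for the residue field of the underlying point of $V$, and $\HH(x)$ for its completion. The points of $V(k)$ are called \textbf{classical}. We refer to \cite{Ber90,Ber93} for the basic theory, including GAGA, the structure of analytic curves, and the openness of finite flat morphisms.

We use two results of Poineau \cite[Cor.~3.7, 3.14]{Poineau}. First, since $k$ is algebraically closed, the tensor product norm on $L\otimes_kM$ is multiplicative for any extensions $L$ and $M$. Thus $x\in V^\an$ has a \textbf{canonical lift} $x_L\in V_L^\an$, and two points $x\in V^\an$ and $y\in (V')^\an$ determine a point $x\otimes y\in(V\times V')^\an$. Second, canonical lifting is continuous. In particular, $y\mapsto x\otimes y$ is continuous.

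\subsection{\'Etale Morphisms}

Let $\pi:W\to V$ be an \'etale morphism of $k$-schemes, and let $w\in W^\an$ have image $x$. The extension $\HH(w)/\HH(x)$ is finite and separable, and it is trivial if and only if $\pi$ is a local isomorphism at $w$ \cite[Thm.~3.4.1]{Ber93}. Otherwise we call $w$ \textbf{ramified}. Write $\Ram_\pi$ for the closed set of ramified points.

\begin{lem}
\label{Lem: Basic}
Let $K/k$ be an extension, let $V'\to V_K$ be a morphism, and put $W'=W\times_VV'$.
\begin{enumerate}
\item The point $w$ is ramified if and only if, for some extension $L$, two distinct points of $W(L)$ lie over $w$ and have the same image in $V(L)$.
\item If a point of $(W')^\an$ over $w$ is ramified over $V'$, or if two distinct points over $w$ have the same image in $(V')^\an$, then $w$ is ramified.
\item If $w$ is ramified, then so is $w_K$.
\end{enumerate}
\end{lem}

\begin{proof}
A pair as in (1) is a pair of distinct embeddings $\HH(w)\to L$ agreeing on $\HH(x)$, which proves (1). Statement (2) holds because open immersions are stable under base change. For (3), let $M$ be a Galois closure of $\HH(w)/\HH(x)$, and let $\sigma\in\mathrm{Gal}(M/\HH(x))$ move the tautological point $a\in W(M)$. Then $\sigma\otimes1$ acts isometrically on the completed fraction field of $M\otimes_kK$, and (1) applies to $a$ and $\sigma a$.
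\end{proof}

\section{Cutting and Pasting on Curves}
\label{Sec: Surgery}

The following construction imitates the completion of an immersion of finite graphs to a covering, as in Stallings' proof of M.~Hall's theorem \cite{Stallings}.

\begin{lem}
\label{Lem: Surgery}
Let $\varphi:Z\to\Gamma$ be a finite, generically \'etale morphism of smooth projective curves, where only $\Gamma$ is assumed connected. Let $\Sigma$ be open and closed in $\Ram_\varphi$. Then there is a morphism $\varphi':Z'\to\Gamma$ of the same kind and an open immersion over $\Gamma$, from a neighborhood of $\Sigma$ into $(Z')^\an$, that carries $\Sigma$ onto $\Ram_{\varphi'}$.
\end{lem}

\begin{proof}
Open sets with finite boundary form a basis for $Z^\an$. Since $\Sigma$ is compact, it has an open neighborhood $U$ with finite boundary such that $\overline U\cap\Ram_\varphi=\Sigma$. Put $\Theta=\varphi(\partial U)$ and $d=\deg(\varphi)$. The set $U\smallsetminus\varphi^{-1}(\Theta)$ is open and closed in $Z^\an\smallsetminus\varphi^{-1}(\Theta)$, so it is finite and flat over $\Gamma^\an\smallsetminus\Theta$. Over each connected component of $\Gamma^\an\smallsetminus\Theta$, add trivial sheets to bring the degree up to $d$. Call the result $E$.

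Choose small, pairwise disjoint, connected open neighborhoods $A_t$ of the points $t\in\Theta$. We may arrange that $\varphi^{-1}(A_t)$ is a disjoint union of neighborhoods $A_z$ of the points $z\in\varphi^{-1}(t)$, where $A_z\subset U$ if $z\in U$, where $A_z\cap U=\emptyset$ if $z\notin\overline U$, and where $A_z\to A_t$ is an isomorphism if $z\in\partial U$. Let $U_t$ be the union of the $A_z$ with $z\in U$. Add trivial sheets to $U_t$ to obtain a space $E_t$ of degree $d$ over $A_t$.

Let $A'$ be a connected component of $A_t\smallsetminus\{t\}$. For $z\in\partial U$, the copy of $A'$ in $A_z$ misses $\partial U$, so it is contained in $U$ or disjoint from it. Over $A'$, therefore, both $E$ and $E_t$ consist of $U_t$ together with trivial sheets, and the numbers of these sheets agree. Glue them by the identity on $U_t$ and by any bijection on the remaining sheets.

We obtain a smooth curve that is finite and flat over $\Gamma^\an$. It is algebraic by GAGA. It contains $U$ as an open subset, and every point outside $U$ lies on a trivial sheet.
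\end{proof}

\section{Detection by Curves}
\label{Sec: Detection}

In this section and the next, $X$ is a projective $k$-variety, $\pi:W\to X$ is \'etale, and $C$ is an open subset of $\Ram_\pi$.

\begin{define}
Let $K/k$ be an algebraically closed extension, let $\Gamma$ be a smooth connected projective $K$-curve, and let $h:\Gamma\to X_K$ be a morphism. Put $W_h=W\times_X\Gamma$, and let $\Sigma_h$ be the set of ramified points of $W_h\to\Gamma$ that lie over $C$. We say that $h$ \textbf{detects} $C$ if $\Sigma_h\neq\emptyset$.
\end{define}

The ramified points of $\pi_K$ over $C$ form an open subset $C_K$ of $\Ram_{\pi_K}$, which is nonempty if $C$ is nonempty and compact if $C$ is compact. A curve over $K$ detects $C$ if and only if it detects $C_K$ (Lemma~\ref{Lem: Basic}). We may therefore enlarge $k$ when convenient.

\begin{prop}
\label{Prop: Detection}
If $C\neq\emptyset$, then $C$ is detected by a curve of genus at least two.
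\end{prop}

The first step below moves a ramified point along a segment in a fibration by curves. H\"ubner and Temkin \cite{HT} use the same device for the wild locus.

\begin{proof}
We may assume that $|k^\times|=\RR_{>0}$. For $w\in C$ with image $x$, let $n(w)$ be the transcendence degree of $\kappa(x)/k$, and let $r(w)\leq n(w)$ be that of $\widetilde{\HH(x)}/\tilde k$. Fix $w\in C$ minimizing $n(w)-r(w)$, and write $n=n(w)$ and $r=r(w)$. Classical points are unramified, so $n\geq1$. Choose a transcendence basis $t_1,\dots,t_n$ of $\kappa(x)$ such that $t_1,\dots,t_r$ have algebraically independent residues. We ignore the genus until the last step.

\medskip
\textbf{Step 1: the case $r<n$.} Let $L$ be a completed algebraic closure of $\HH(w)$, and let $a\in W(L)$ be the tautological point. Choose an isometric automorphism $\sigma$ of $L$ over $\HH(x)$ with $\sigma a\neq a$. Let $F$ be the algebraic closure of $k(t_1,\dots,t_{n-1})$ in $L$, and let $K$ be its completion. The compositum $\kappa(x)F$ is the function field of a smooth projective $F$-curve. Let $\Gamma$ be its base change to $K$, with the natural map $h:\Gamma\to X_K$.

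The inclusion $\kappa(x)F\subset L$ defines a point $\gamma\in\Gamma^\an$. As $\sigma$ preserves $F$ and fixes $\kappa(x)$ pointwise, it acts compatibly on $\Gamma^\an$ and $W_h^\an$ by homeomorphisms. It fixes $\gamma$ and preserves each fiber of $W_h^\an\to W^\an$. The points $a$ and $\sigma a$ define points $u$ and $\sigma u$ of $W_h^\an$ over $\gamma$ and $w$. We claim that $u$ is ramified, so that $h$ detects $C$. Suppose not. Then $u\neq\sigma u$ by Lemma~\ref{Lem: Basic}(1).

The fields $K$ and $L$ have the same residue field and value group. Hence $\gamma$ is of type~I or~IV, and there is a unique germ of segment issuing from it. The function $t_n$ maps a short representative of this germ injectively into the ray from $t_n(\gamma)$ to $\infty$ in $\PP^{1,\an}_K$. This ray is fixed pointwise by $\sigma$, which fixes its initial point and preserves the diameters of disks. It follows that $\sigma$ fixes the germ pointwise.

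Choose a fixed point $\gamma'$ of type~II close to $\gamma$, and let $u'$ be its lift close to $u$. Then $\sigma u'$ is close to $\sigma u$, and so $\sigma u'\neq u'$. By Lemma~\ref{Lem: Basic}(2), the common image $w'\in W^\an$ of these two points is ramified. It is close to $w$, so it lies in $C$. Now $\kappa(x)F$ embeds densely in $\HH(\gamma')$ and is algebraic over $\kappa(x)$. Thus $n(w')=n$ and $r(w')=r+1$, contrary to the choice of $w$.

\medskip
\textbf{Step 2: the case $r=n$.} We pass a curve through many independent copies of $w$. Put $\delta=[\kappa(w):k(t_1,\dots,t_n)]$ and $N=\delta+1$. Let $M$ be a Galois closure of $\HH(w)/\HH(x)$, and let $\sigma\in\mathrm{Gal}(M/\HH(x))$ move the tautological point of $W(M)$. Let $L$ be a completed algebraic closure of the fraction field of the tensor power $M^{\otimes N}$ over $k$. The factors give points $a_1,\dots,a_N\in W(L)$ over $w$. Letting $\sigma$ act on the $i$th factor and extending to $L$, we obtain an isometric automorphism $\sigma_i$ that moves $a_i$ but fixes $\pi(a_i)$ and all $a_j$ with $j\neq i$.

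Put $t_{ij}=t_j(a_i)$. These $Nn$ elements have algebraically independent residues, since tensor products of orthonormal families are orthonormal. For $2\leq j\leq n$, let $P_j\in L[T]$ be the polynomial of degree less than $N$ satisfying
\[
P_j(t_{i1})=t_{ij},\qquad i=1,\dots,N.
\]
Its coefficients are integral because the Vandermonde determinant is a unit. Let $K\subset L$ be the completed algebraic closure of the field generated over $k$ by all these coefficients. Then $\tilde K$ has transcendence degree at most $N(n-1)$ over $\tilde k$, while $\tilde K(\tilde t_{11},\dots,\tilde t_{N1})$ contains every $\tilde t_{ij}$. Consequently each $\tilde t_{i1}$ is transcendental over $\tilde K$.

Embed $k(t_1,\dots,t_n)$ in $K(T)$ by $t_1\mapsto T$ and $t_j\mapsto P_j(T)$, and set
\[
A=\kappa(w)\otimes_{k(t_1,\dots,t_n)}K(T).
\]
The point $a_i$ and the substitution $T\mapsto t_{i1}$ define a homomorphism $A\to L$, and hence a multiplicative seminorm on $A$ extending the Gauss norm of $K(T)$. There are at most $\dim_{K(T)}A=\delta$ such seminorms. So two of our points, say $a_1$ and $a_2$, lie over the same point $u\in W_K^\an$.

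The automorphism $\sigma_2$ fixes every $t_{ij}$, and therefore preserves $K$. For a function $\psi$ on the base change to $K$ of an affine neighborhood of $w$, we find that
\[
|\psi(\sigma_2a_2)|=|(\sigma_2^{-1}\psi)(a_2)|=|(\sigma_2^{-1}\psi)(a_1)|=|\psi(\sigma_2a_1)|=|\psi(a_1)|.
\]
Thus $a_2$ and $\sigma_2a_2$ both lie over $u$, and $u$ is ramified by Lemma~\ref{Lem: Basic}(1). As $\kappa(u)$ is finite over $K(T)$, the Zariski closure of $\pi(u)$ in $X_K$ is a curve. Its normalization detects $C$.

\medskip
\textbf{Step 3: raising the genus.} Let $h:\Gamma\to X_K$ detect $C$, and let $\gamma$ be in the image of $\Sigma_h$. Choose a prime $\ell\neq p$ and a rational function $\psi$ on $\Gamma$ with at least five simple poles, scaled so that $|\psi(\gamma)|<1$. Extracting an $\ell$th root of $1+\psi$ gives a connected cover of genus at least two that splits over $\gamma$. Its composite with $h$ still detects $C$.
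\end{proof}

\section{Homotopy Invariance}
\label{Sec: Homotopy}

\begin{define}
Let $\Gamma$ and $B$ be smooth connected projective curves over an algebraically closed field. A rational map $\Gamma\times B\dashrightarrow X$ is defined outside a finite set, so it restricts to a morphism $h_b:\Gamma\to X$ for each closed point $b\in B$. \textbf{Homotopy} is the equivalence relation on morphisms $\Gamma\to X$ generated by identifying the members of each such family.
\end{define}

Degrees are not preserved by homotopy, since rational curves may split off at points of indeterminacy. Throughout this section we assume that $C$ is \emph{compact} as well as open in $\Ram_\pi$.

\begin{prop}
\label{Prop: Invariance}
If a morphism detects $C$, then so does every morphism homotopic to it.
\end{prop}

We prepare for the proof with two lemmas.

\begin{lem}
\label{Lem: Etale}
Suppose that $h:\Gamma\to X_K$ detects $C$. Then a neighborhood of $\Sigma_h$ embeds over $\Gamma$ as an open subset of a finite \'etale cover of $\Gamma$, whose ramification locus is the image of $\Sigma_h$. In particular, $\Gamma\not\cong\PP^1$.
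\end{lem}

\begin{proof}
Let $\varphi:Z\to\Gamma$ be the smooth compactification of $W_h$. The set $\Sigma_h$ is compact because $C$ and $\Gamma^\an$ are, and it is open in $\Ram_\varphi$ by Lemma~\ref{Lem: Basic}(2). It has no classical point, so the cover provided by Lemma~\ref{Lem: Surgery} is \'etale. A finite \'etale cover of $\PP^1$ is trivial and has no ramified point.
\end{proof}

For $b\in B^\an$, write $K_b$ for a completed algebraic closure of $\HH(b)$. The \textbf{geometric fiber} of a $B$-scheme $V$ is $V_b=V\times_B\operatorname{Spec}K_b$.

\begin{lem}
\label{Lem: Spread}
Let $V'\to V$ be an \'etale morphism of $B$-schemes, and let $v\in (V'_b)^\an$ be unramified over $V_b$. Then $\operatorname{Spec}K_b\to B$ factors through a cover $B'\to B$ such that the image of $v$ in $(V'\times_BB')^\an$ is unramified over $V\times_BB'$.
\end{lem}

\begin{proof}
If $b$ is classical, take $B'=B$. Otherwise, let $w$ and $x$ be the images of $v$ in $(V')^\an$ and $V^\an$, and let $F$ be the algebraic closure of $k(B)$ in $K_b$. Since $F$ is dense in $K_b$, the hypothesis implies that $\HH(w)$ lies in the completion of the henselian field $\HH(x)F$. By Krasner's lemma it lies in $\HH(x)F$, and hence in $\HH(x)k(B')$ for some finite subextension $k(B')/k(B)$. This $B'$ has the required property.
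\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop: Invariance}]
After enlarging $k$, it suffices to treat one rational map $\Gamma\times B\dashrightarrow X$ defined over $k$. Resolve it by point blowups to a morphism $S\to X$, and put $W_S=W\times_XS$. Each $b\in B^\an$ gives a morphism $h_b:\Gamma_{K_b}\to X_{K_b}$. Let $B_C$ be the set of $b$ for which $h_b$ detects $C$. As $B^\an$ is connected, we need only show that $B_C$ is closed and open.

\medskip
\textbf{The set $B_C$ is closed.} The lifts of a point of $W_S^\an$ to its geometric fiber over $B$ are Galois conjugate. Call the point \emph{vertically ramified} if these lifts are ramified over the geometric fiber of $S$. This is a closed condition, by Lemma~\ref{Lem: Spread} and the openness of $(W_S\times_BB')^\an\to W_S^\an$. The vertically ramified points over $C$ therefore form a compact set. Each geometric fiber of $S$ is supported on a copy of $\Gamma$ and finitely many rational curves, and the latter do not detect $C$ (Lemma~\ref{Lem: Etale}). Thus $B_C$ is the image of this compact set.

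\medskip
\textbf{The set $B_C$ is open.} Let $b\in B_C$, and apply Lemma~\ref{Lem: Etale} to $h_b$. Finite \'etale covers of a proper variety are unchanged by extension of algebraically closed fields \cite[X.1.8]{SGA1}. So the resulting cover is $\Gamma'_{K_b}$ for a finite \'etale cover $\Gamma'\to\Gamma$ defined over $k$. By Lemma~\ref{Lem: Basic}, the latter has a ramified point $\gamma$, and $\gamma_{K_b}$ is also ramified. Hence a neighborhood of $\gamma_{K_b}$ is isomorphic over $\Gamma_{K_b}$ to a neighborhood of some $u\in\Sigma_{h_b}$.

Put $S'=S\times_\Gamma\Gamma'$. The graph of this isomorphism gives a point of the geometric fiber of $W_S\times_SS'$ that is unramified for both projections. Apply Lemma~\ref{Lem: Spread} to both, with a common cover $B'$, and let $b'\in(B')^\an$ be the resulting point over $b$. Since $\gamma$ is not classical, $\gamma\otimes b'$ does not lie over a center of the blowups. We obtain an isomorphism over $\Gamma\times B'$ from a neighborhood of $\gamma\otimes b'$ in $(\Gamma'\times B')^\an$ to a neighborhood of the image of $u$ in $(W_S\times_BB')^\an$.

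For $c$ near $b'$, the point $\gamma\otimes c$ lies in the first neighborhood. Its image $w_c\in W^\an$ varies continuously with $c$, and $w_{b'}\in C$. On the geometric fiber over $c$, the isomorphism carries the ramified point $\gamma_{K_c}$ to a ramified point lying over $w_c$. Hence $w_c\in\Ram_\pi$, and so $w_c\in C$ for $c$ sufficiently near $b'$. The image of such a $c$ belongs to $B_C$. As $(B')^\an\to B^\an$ is open, we are done.
\end{proof}

\section{Curves on Rationally Connected Varieties}
\label{Sec: SRC}

This section is purely algebraic. Let $X$ be a smooth projective separably rationally connected variety over an algebraically closed field $K$. We need the following auxiliary statement.

\begin{prop}
\label{Prop: Null}
Let $\Gamma$ be a smooth connected projective $K$-curve of genus $g\geq2$. Every morphism $h:\Gamma\to X$ is homotopic to a constant.
\end{prop}

The method is to attach rational curves and then degenerate $\Gamma$ to a curve with rational components. It comes from Graber, Harris and Starr \cite{GHS} and Tian and Zong \cite{TZ}, and Koll\'ar and Tian \cite{KT} prove closely related results on deformation equivalence of stable maps. We give a proof of the form we need. Replacing $X$ by $X\times\PP^3$, we assume that $\dim X\geq3$.

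\subsection{Graphs and Their Cores}

Let $D$ be a connected projective nodal curve of genus $g$. A \textbf{generalized graph} over $D$ is a one-dimensional closed subscheme $Z\subset D\times X$ such that $Z\to D$ is an isomorphism over a dense open set. If the stable model $G$ of $D$ is smooth, then $Z$ determines a morphism $G\to X$, its \textbf{core}. In a connected flat family of pairs $(D,Z)$ with fixed $G$, all cores are homotopic: join two points of the base by a chain of curves.

By the irreducibility of $\Mbar_g$ \cite{DM}, there is a family of stable curves $\GG\to T$ over a smooth connected curve with fibers $\GG_{t_1}=\Gamma$ and $\GG_{t_0}=\Gamma_0$, where $\Gamma_0$ is glued from three-pointed projective lines. Let $\Omega$ be an algebraic closure of $K(T)$. Choose valuation rings $\OO_0,\OO_1\subset\Omega$ centered at $t_0,t_1$. A morphism $\GG_\Omega\to X$ extends over the generic point of the special fiber of $\GG_{\OO_1}$, and so has a \textbf{reduction} $\Gamma\to X$.

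\begin{lem}
\label{Lem: Reduction}
Morphisms $\GG_\Omega\to X$ that are homotopic over $\Omega$ have homotopic reductions.
\end{lem}

\begin{proof}
The closure of the graph of a rational map $\GG_\Omega\times B\dashrightarrow X$ is flat over $B$. It defines a connected subvariety of the geometric generic fiber of the relative Hilbert scheme of $\GG\times X$ over $T$. Replace $T$ by a finite cover over which the data are defined. By Zariski's connectedness theorem, the closure of this subvariety has connected fiber at the center of $\OO_1$. That fiber parametrizes curves of degree one over $\Gamma$, which are generalized graphs. Their cores include the reductions of all the $h_b$.
\end{proof}

Let $\fM\to T$ be the algebraic stack of nodal curves $D$ whose stable model is identified with a fiber of $\GG$. It is flat with geometrically reduced fibers. Indeed, it has a smooth cover by the stacks $\Mbar_{g,n}\times_{\Mbar_g}T$, which are iterated families of nodal curves over $T$.

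Let $\fH$ be the stack of pairs $(D,Z)$, where $D\in\fM$ and $Z$ is a regularly embedded generalized graph whose normal bundle $N_Z$ satisfies $H^1(Z,N_Z)=0$. It is open in the relative Hilbert space and smooth over $\fM$ \cite[\S I.2]{Kollar96}. So $\fH\to T$ is also flat with geometrically reduced fibers.

By flatness, each $K$-point $Z$ of $\fH_{t_0}$ lifts to an $\OO_0$-point of $\fH$. Let $e(Z)$ be the homotopy class of the core $\GG_\Omega\to X$ of such a lift. \emph{This class depends only on the connected component of $\fH_{t_0}$ containing $Z$.} To see this, it suffices to extend every idempotent function from $\fH_\Omega$ to $\fH_{\OO_0}$. On an affine chart, such a function is defined over the fraction field of a discrete valuation subring of $\OO_0$ with uniformizer $\varpi$. If it had the form $a/\varpi^m$ with $m>0$ and $\varpi\nmid a$, then $a^2=\varpi^ma$ would contradict the reducedness of the special fiber.

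\subsection{Combs}

A \textbf{tooth} is a smooth rational curve $L\subset X$ with $T_X|_L$ ample. Through every point of $X$ there are teeth whose tangent lines span the tangent space, and the evaluation map from the space of pointed teeth to $X$ is smooth \cite[\S II.3, \S IV.3]{Kollar96}. Thus a tooth can follow any deformation of one of its points, \'etale locally on the base. A \textbf{comb} on a morphism $u:D\to X$ is a union
\[
Z=\mathrm{graph}(u)\cup\bigcup_i\,\{q_i\}\times L_i\qquad\text{with }H^1(Z,N_Z)=0,
\]
where the $q_i$ are distinct smooth points of $D$ and $L_i$ is a tooth through $u(q_i)$.

Combs exist, with the $q_i$ avoiding any given finite set, and adding teeth to a comb gives another comb. Indeed, $N_Z|_D$ is the sheaf of sections of $u^*T_X$ with simple poles allowed at the $q_i$ in the directions of the teeth \cite[Lem.~2.6]{GHS}. So its $H^1$ is dual to the space of homomorphisms $u^*T_X\to\omega_D$ that kill these directions, and finitely many teeth make this space zero. Also $H^1(L_i,N_Z|_{L_i}(-1))=0$, since $N_Z|_{L_i}$ has a globally generated subsheaf of full rank.

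\begin{lem}
\label{Lem: Class}
Let $u:D\to X$ be a morphism with $D\in\fM_{t_0}(K)$. The class $e(Z)$ is the same for all combs $Z$ on $u$. Denoting it by $e(u)$, we have the following.
\begin{enumerate}
\item If $u$ extends to a morphism $\DD\to X$ with $\DD\in\fM(\OO_0)$, then $e(u)$ is the class of the induced morphism $\GG_\Omega\to X$.
\item The class $e(u)$ is constant in connected families of pairs $(D,u)$.
\item The class $e(u)$ is unchanged when a tree of rational curves, mapping to $X$, is attached at a smooth point of $D$.
\end{enumerate}
\end{lem}

\begin{proof}
A tooth added to a comb can be deformed along any $\OO_0$-lift of the comb, and this does not affect the core. So adding teeth does not change $e(Z)$. Given two combs, choose a third whose attaching points avoid those of both, and compare each with its union with the third. This proves the first assertion. Deforming the teeth along the graph of $\DD\to X$ proves (1).

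For (2), we may assume that the base is a smooth curve. A comb on one fiber extends to a family of combs over a connected \'etale neighborhood, which maps to one connected component of $\fH_{t_0}$. Thus $e$ is locally constant.

For (3), let $A$ be the tree, and choose a comb over $D\cup A$ whose part over $D$ is also a comb. Lift $D$ to $\DD\in\fM(\OO_0)$, and attach the constant family $A$ along a section. Since $\fH\to\fM$ is smooth, the comb lifts over this curve. The part of the lift over $\DD$ lifts a comb on $u$ and has the same core.
\end{proof}

\subsection{Links}

A \textbf{link} from $x$ to $x'$ is a morphism to $X$ from a two-pointed nodal curve of genus zero, sending the marked points to $x$ and $x'$. It is \textbf{trivial} if it is constant on the chain of components joining the marked points. Fix $x_0\in X(K)$. We use the properness of the stack of stable maps, which holds in every characteristic \cite{AO}.

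\begin{lem}
\label{Lem: Links}
There is a proper family $\Links$ of links starting at $x_0$ that contains a trivial link, and for which the endpoint map $\Links\to X$ is surjective with connected fibers.
\end{lem}

\begin{proof}
Koll\'ar \cite[Thm.~6, Cor.~7]{Kollar03} constructs a smooth irreducible variety $V$ and a smooth morphism $F:V\times\PP^1\to X$ with two properties:
\begin{itemize}
\item for each nonempty open $X^0\subset X$, the map $\pi_1(F^{-1}(X^0))\to\pi_1(X^0)$ is surjective;
\item for each irreducible variety $A$ dominating $X$, the product $A\times_X(\{v\}\times\PP^1)$ is irreducible for general $v$.
\end{itemize}
The first implies that $K(X)$ is separably closed in $K(V\times\PP^1)$, so the generic fiber of $F$ is geometrically irreducible.

Let $A=V'\times\PP^1\to X$ be an irreducible dominant family of rational curves sending $0$ to $x_0$. The scheme $Q=\bigl(A\times_X(V\times\PP^1)\bigr)\times\PP^1$ is irreducible. Its general point gives a link with two components: it starts at $0$ on a curve from $V'$, and ends on a curve from $V$ at the point given by the last coordinate. The endpoint map factors as $Q\to V\times\PP^1\to X$, and both maps have geometrically irreducible generic fiber. Hence so does their composite.

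Let $\Links$ be the closure of this family among two-pointed stable maps. All fibers of $\Links\to X$ are connected by Zariski's connectedness theorem. To obtain a trivial link, first let the endpoint tend to the node, and then let the node tend to the starting point.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop: Null}]
We first show that $e(u)$ is the class of a constant for every $u:D\to X$ with $D\in\fM_{t_0}(K)$. Cut $D$ at one node above each node of $\Gamma_0$. The pieces are three-pointed curves of genus zero. Since $\Mbar_{0,3}$ is a point, regluing any deformations of these pieces again gives a curve with stable model $\Gamma_0$. We now modify $u$ without changing $e(u)$, using Lemma~\ref{Lem: Class}(2) and~(3). When a moving point meets a node or a marked point, we insert a contracted component in the usual way.

Inserting a trivial link at a node does not change $e(u)$. Indeed, trees may be ignored, and a contracted component is inserted at a marked point $a$ of a piece $A$ by the family obtained from $A\times\Aff^1$ by blowing up $(a,0)$.

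Let $x$ be the image of a cut node, and choose a link from $x_0$ to $x$. Gluing two copies of it at a common moving point gives a connected family of links from $x$ to $x$, which we insert at the node. When the moving point is at the $x$-end, the inserted link is trivial. When it is at the $x_0$-end, the gluing node maps to $x_0$, and we may cut there instead. So we may assume that all cut nodes map to $x_0$.

Next let $A$ be one of the pieces. Move three points $a_1,a_2,a_3$ on $A$, attach at each $a_i$ a member of $\Links$ ending at $u(a_i)$, and take the starting points of these links as the new marked points. The compactified space of triples on $A$ is connected, being an iterated family of connected curves. By Lemma~\ref{Lem: Links}, our parameter space is proper over it with nonempty connected fibers, so it is connected as well. It contains the original piece with three trivial links attached. It also contains a configuration in which all the $a_i$ have collided at the first original marked point and all three links are trivial. In that configuration, the subcurve spanned by the marked points maps to $x_0$.

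After treating every piece in this way and removing trees, we may assume that $u$ is constant. Its domain lifts to $\fM(\OO_0)$, so $e(u)$ is the class of a constant by Lemma~\ref{Lem: Class}(1).

By stable reduction, any morphism $\GG_\Omega\to X$ extends to some $\DD\in\fM(\OO_0)$. It is therefore homotopic to a constant. Finally, a comb on $h$ is a point of $\fH_{t_1}$, which lifts to $\OO_1$. Thus $h$ is the reduction of a morphism $\GG_\Omega\to X$, and Lemma~\ref{Lem: Reduction} completes the proof.
\end{proof}

\section{Connected Components}
\label{Sec: Components}

The preceding sections combine to give a statement about arbitrary \'etale morphisms.

\begin{thm}
\label{Thm: Etale}
Let $X$ be a smooth projective separably rationally connected $k$-variety, and let $\pi:W\to X$ be \'etale. Then $\Ram_\pi$ has no nonempty compact open subset.
\end{thm}

\begin{proof}
Such a subset would be detected by a curve $h:\Gamma\to X_K$ of genus at least two (Proposition~\ref{Prop: Detection}). By Propositions~\ref{Prop: Null} and~\ref{Prop: Invariance}, we could take $h$ to be constant. But then $W_h$ is a disjoint union of copies of $\Gamma$ and has no ramified point.
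\end{proof}

\begin{proof}[Proof of Theorem~A]
Suppose that $C$ misses $\Crit(f)^\an$. In a compact Hausdorff space, a connected component is the intersection of its open and closed neighborhoods. So some nonempty open and closed subset of $\Ram_f$ misses $\Crit(f)^\an$. This contradicts Theorem~\ref{Thm: Etale} for $W=Y\smallsetminus\Crit(f)$. Thus $C$ meets an irreducible component of $\Crit(f)$. Any such component has connected analytification, which must lie in $C$. Hence $R_C\neq0$. In particular, $\Ram_f$ has finitely many components, and $C$ is open in $\Ram_f$.

We turn to the parity. By the moving lemma, we may assume that $\Gamma$ is irreducible, is not contained in $f(\Crit(f))$, and avoids the image of the singular locus of $Y$, which has codimension at least two. Near $\Gamma$, the map $f$ is then a finite flat morphism of smooth varieties. Replace $\Gamma$ by its normalization, and let $\varphi:Z\to\Gamma$ be the normalization of the reduced curve $Y\times_X\Gamma$.

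The discriminant is the norm of the different. Therefore $f_*R_C\cdot\Gamma$ is the sum of the valuations of the discriminants of the completed local rings of $Y\times_X\Gamma$ at the classical points over $C$. Normalization changes each discriminant by a square. So $f_*R_C\cdot\Gamma$ has the same parity as the degree of the part of $R_\varphi$ lying over $C$. Since $\Ram_\varphi$ maps into $\Ram_f$, its part over $C$ is open and closed. By Lemma~\ref{Lem: Surgery}, the degree in question is $\deg R_{\varphi'}$ for a generically \'etale morphism $\varphi'$ of smooth projective curves. This is even by the Hurwitz formula.

The two bounds on the number of components follow, since $R_f=\sum_CR_C$.
\end{proof}

If any two nonzero effective divisors on $Y$ meet, as when $Y=\PP^n$ with $n\geq2$, then Theorem~B is immediate from Theorem~A. For smooth $Y$ in characteristic zero, one may use Ein's theorem that $R_f$ is ample \cite{Ein}. For the general case we argue with adjunction on a surface, and then restrict to a plane.

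\begin{proof}[Proof of Theorem~B]
We may assume that $f$ is separable. Then $\Ram_f\neq\emptyset$ because $\PP^n$ is simply connected.

\medskip
\textbf{Case 1: $n=2$.} By Theorem~A, it suffices to show that $R_f$ has connected support. We use Mumford's intersection product on the normal surface $Y$. Let $\mu:Y'\to Y$ be the minimal resolution, so that $\mu^*K_Y=K_{Y'}+\Delta$ with $\Delta$ effective and exceptional. We have $R_f\sim K_Y+3H$, where $H=f^*\OO(1)$.

Let $E$ be an irreducible component of $R_f$, with strict transform $E'$. If $E^2>0$, then $R_f\cdot E>0$. If $E^2\leq0$, then $(E')^2\leq0$, and adjunction gives $K_{Y'}\cdot E'\geq-2$. In that case,
\[
R_f\cdot E=(K_{Y'}+\Delta)\cdot E'+3H\cdot E\geq1.
\]
Thus each connected component $R$ of $R_f$ satisfies $R^2=R_f\cdot R>0$. The Hodge index theorem rules out two disjoint divisors with this property.

\medskip
\textbf{Case 2: $n\geq3$.} Suppose that $\Ram_f=C_1\sqcup C_2$ with each $C_i$ closed and nonempty. By Theorem~A there are classical critical points $y_i\in C_i$. Choose an affine chart $\Aff^n$ containing both points $x_i=f(y_i)$. Let $U_i$ be the closed polydisk about $x_i$ of small radius $r\in|k^\times|$, and let $V_i$ be the connected component of $f^{-1}(U_i)$ containing $y_i$. It is an affinoid, finite and surjective over $U_i$. For small $r$, we have $V_i\cap f^{-1}(x_i)=\{y_i\}$ and $V_i\cap\Ram_f\subset C_i$.

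By Bertini's theorem \cite[Thm.~1.1]{FL}, the planes in some dense open subset of the Grassmannian have geometrically irreducible pre-image. Choose distinct classical points $o_1,o_2\notin f(\Crit(f))$ that lie on one of these planes and satisfy $\|o_i-x_i\|<r$. This is possible because polydisks are Zariski dense. Let $K/k$ be an algebraically closed extension containing a vector $v\in K^n$ whose coordinates have algebraically independent residues. The plane $\Pi\subset\PP^n_K$ through $o_1$, $o_2$ and $o_1+v$ is generic among planes through $o_1$ and $o_2$, so $f^{-1}(\Pi)$ is irreducible. Its normalization is a separable cover $S\to\Pi$.

The ramification locus of $S\to\Pi$ maps into $\Ram_f$ and is connected by Case~1. By symmetry, we may suppose that it maps into $C_2$. Then the pre-image of $V_1$ in $S^\an$ is finite and locally isomorphic over $\Pi^\an\cap(U_1)_K$. An open disk is topologically simply connected, so $(V_1)_K\to(U_1)_K$ has a section $s$ over the disk $\{o_1+\lambda v:|\lambda|<r\}$.

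The point $s(o_1)$ is defined over $k$, and $f$ is \'etale there. Expand $\psi\in\OO(V_1)$ at this point as $\sum_jP_j$, where $P_j$ is a homogeneous polynomial of degree $j$ over $k$ in the coordinates centered at $o_1$. Then $\psi\circ s=\sum_jP_j(v)\lambda^j$ is bounded by $\|\psi\|$ for $|\lambda|<r$. By the choice of $v$, the Gauss norm of $P_j$ equals $|P_j(v)|$. Hence $\|P_j\|r^j\leq\|\psi\|$ for every $j$.

These expansions therefore define a section of $V_1\to U_1$ over the entire open polydisk of radius $r$ about $o_1$. That polydisk contains $x_1$, so the section passes through $y_1$. Now $\widehat\OO_{\PP^n,x_1}\subset\widehat\OO_{Y,y_1}$ is a finite extension of domains, as $Y$ is normal, and it has a ring retraction. The kernel of the retraction is a prime lying over $(0)$, so it vanishes. Thus $f$ is \'etale at $y_1$, a contradiction.
\end{proof}

\section{Counterexamples}
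\label{Sec: Examples}

We will use repeatedly that, for a prime $\ell\neq p$, an element $1+\epsilon$ with $|\epsilon|<1$ is an $\ell$th power in any extension of $k$ containing it.

\begin{proof}[Proof of Theorem~C(1)]
Put $\ell=2$ if $p\neq2$, and $\ell=3$ if $p=2$. Let $e_1,\dots,e_4$ be general polynomials in $x,x',w,s,t$, of degrees $2,\ell,\ell+1,\ell$, whose coefficients have absolute value less than $1$. Define $X\subset\PP^5$ by homogenizing the equations
\[
xx'=1+e_1,\qquad w^\ell=x+x'+e_2,\qquad s^\ell-xt^\ell=1+e_3,
\]
and define $Y\subset\PP^6$ by the further equation $z^\ell=x+e_4$. The allowed coefficients are Zariski dense among all equations of these degrees. So $X$ and $Y$ are smooth complete intersection surfaces, and they are simply connected by the Lefschetz theorem \cite[XII.3.5]{SGA2}. The projection $f:Y\to X$ is a cyclic cover of degree $\ell$.

Write $X(\rho)$ for the part of $X^\an$ where all five affine coordinates have absolute value at most $\rho$. Fix $\rho>1$ so close to $1$ that $|e_i|<1/\rho$ on $X(\rho)$. There we have $|xx'|=1$, and hence $|x|\geq1/\rho>|e_4|$. Thus $f$ has no critical point over $X(\rho)$, and it is ramified over $\xi\in X(\rho)$ if and only if $x$ is not an $\ell$th power in $\HH(\xi)$.

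Let $\xi\in X(\rho)\smallsetminus X(1)$. If $|x|>1$, then the second equation shows that $x$ is an $\ell$th power. If $|x|<1$, it shows the same for $x'$, and then the first equation shows it for $x$. If $|x|=1$, then $|x'|=1$ and $|w|\leq1$. In this case the third equation forces $|s|=|t|>1$ and $|xt^\ell/s^\ell-1|<1$, so $x$ is again an $\ell$th power. Therefore the part of $\Ram_f$ over $X(1)$ is open and closed in $\Ram_f$. It remains to show that it is nonempty.

The elements $x$, $x+x^{-1}$ and $1+xt^\ell$ of $\tilde k(x,t)^\times$ are independent modulo $\ell$th powers. This is seen by taking orders along $1+xt^\ell=0$, along a root of $x^2+1$, and along $x=0$. By Kummer theory, $x$ is not an $\ell$th power in the field $\tilde L$ obtained by adjoining $\ell$th roots of the other two elements. Let $L$ be the unramified extension, with residue field $\tilde L$, of the completion of $k(x,t)$ for the Gauss norm. The three equations have a solution $(x',w,s)$ over $\tilde L$ with nonzero Jacobian $\ell^2xw^{\ell-1}s^{\ell-1}$, and it lifts to $L$ by Hensel's lemma. This gives a point of $X(1)$ at which $x$ is not an $\ell$th power.
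\end{proof}

\begin{remark}
Nor can the word ``separably'' be omitted from Theorem~A. In characteristic $p\not\equiv0,1\pmod5$, the Godeaux quotient of the Fermat quintic surface is unirational \cite{Shioda}. The quotient map is \'etale, but it is ramified at the point of the Berkovich quintic lying over the generic point of its reduction, since the covering group fixes that point.
\end{remark}

\begin{proof}[Proof of Theorem~C(2)]
Choose $b\in k$ with $0<|b-1|<1$, and consider the odd cubic function
\[
\varphi(z)=\frac{z(z^2-1)}{z^2-b^2}.
\]
The fixed locus of $z\mapsto-z$ on $\PP^{1,\an}$ is the segment $I=[0,\infty]$. The segments $I$, $[1,b]$ and $[-1,-b]$ are disjoint, and each joins a zero of $\varphi$ to a pole. So every point of $I$ has three distinct pre-images, and $J=\varphi^{-1}(I)$ is disjoint from $\Ram_\varphi$. Both $J$ and $\Ram_\varphi$ are closed and stable under $z\mapsto-z$.

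Choose integral elements $c_1,\dots,c_N\in k$ with distinct residues, and $\epsilon\in k$ with $0<|\epsilon|<1$. Let $\Gamma$ be the smooth projective curve $v^2=\prod_i\bigl((t-c_i)^2-\epsilon\bigr)$. The right side is a square at every point outside the disks $|t-c_i|<1$. Hence all fixed points of $v\mapsto-v$ on $\Gamma^\an$ lie over these disks.

The involution $\iota:(t,v,z)\mapsto(t,-v,-z)$ of $\Gamma\times\PP^1$ commutes with $\mathrm{id}\times\varphi$. Let $Z_1$ be the blowup of its finitely many classical fixed points, and let $\Phi:Z_2\to Z_1$ be the base change of $\mathrm{id}\times\varphi$. Since $\varphi$ is \'etale over $0$ and $\infty$, the surface $Z_2$ is the blowup of their pre-images. The fixed schemes of $\iota$ on $Z_1$ and $Z_2$ are unions of exceptional curves. So $X=Z_1/\iota$ and $Y=Z_2/\iota$ are smooth, and each has function field $k(t,vz)$. The induced cover $f:Y\to X$ has degree $3$.

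Let $\xi\in Z_2^\an$ lie over a point of $\Ram_f$. If $\iota$ does not fix $\Phi(\xi)$, then the quotient maps are local isomorphisms at $\xi$ and $\Phi(\xi)$, and so $z(\xi)\in\Ram_\varphi$. If $\iota$ fixes $\Phi(\xi)$, then $z(\xi)\in J$ and $|t-c_i|<1$ at $\xi$ for some $i$. Thus $\Ram_f$ is partitioned into the open subset where $z\notin J$ and the open subsets
\[
C_i=\{y\in\Ram_f: z\notin\Ram_\varphi\text{ and }|t-c_i|<1\},\qquad i=1,\dots,N.
\]
Finally, let $\gamma\in\Gamma(k)$ satisfy $v=0$ and $|t-c_i|<1$. The exceptional curve of $Z_2$ over $(\gamma,1)$ is disjoint from its translate by $\iota$, while its image in $Z_1$ is fixed pointwise. Its image in $Y$ is therefore a critical curve contained in $C_i$. So every $C_i$ is nonempty, and $\Ram_f$ has at least $N$ connected components.
\end{proof}

\end{document}
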